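\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{Directional dynamical cubes without distality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cabezas, Donoso and Maass described the minimal distal $\Z^d$-systems whose directional cubes have the unique closing parallelepiped property, and asked what remains true without distality. We prove a structure theorem for all minimal $\Z^d$-systems which contains theirs. A generic cube is uniquely closed if and only if the system is a factor of an almost one-to-one extension of a generically relatively independent joining of $d$ systems, on the $j$-th of which $T_j$ acts trivially. We also construct the maximal factor of this kind. The generic formulation cannot be avoided: for $d\geq3$ the unique closing parallelepiped property does not pass to factors and does not follow from the triviality of the directional regionally proximal relation, and for $d\geq 2$ this relation need not be transitive.
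\end{abstract}

\maketitle

\section{Introduction}

Cube structures came into ergodic theory with the work of Host and Kra \cite{HK}. In topological dynamics, Host, Kra and Maass \cite{HKM} proved that a minimal system whose cubes are determined by all but one of their vertices is an inverse limit of nilsystems. They built the maximal factor with this property for distal systems, and Shao and Ye \cite{SY} did so for all minimal systems.

For commuting homeomorphisms $T_1,\ldots,T_d$ of a compact metric space $X$, with $d\geq2$, one considers cubes whose $j$-th direction is travelled by $T_j$ alone. These originate in work of Host \cite{Host}. Their topological theory is due to Donoso and Sun \cite{DS} for $d=2$ and to Cabezas, Donoso and Maass \cite{CDM} in general. The space $\QQ(X)$ of \emph{directional cubes} is the closure in $X^{2^d}$ of the points
\[
(T_1^{n_1\e_1}\cdots T_d^{n_d\e_d}x)_{\e\in\{0,1\}^d},\qquad x\in X,\ (n_1,\ldots,n_d)\in\Z^d.
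\]
Call a cube \emph{uniquely closed} if no other cube agrees with it at $2^d-1$ vertices. The system has the \emph{unique closing parallelepiped property} if all its cubes are uniquely closed.

Call a system \emph{split} if it is a joining $Y\subseteq Y_1\times\cdots\times Y_d$ such that $T_j$ is the identity on $Y_j$ for each $j$. The main theorem of \cite{CDM} says that three conditions on a minimal \emph{distal} system are equivalent: the unique closing parallelepiped property, the triviality of the directional regionally proximal relation $\rr(X)$, and being a factor of a relatively independent minimal distal split system. (See Section \ref{sec:prelim} for the definitions.) The authors also prove that $\rr(X)$ is then an equivalence relation. They ask how much of this extends to general minimal systems, and in particular whether unique closing passes to factors. For $d=2$ the three conditions are equivalent without distality \cite[Theorem 1.1]{DS}, but the transitivity of $\rr(X)$ was left open there.

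For the cubes of \cite{HKM}, in which the whole group acts in every direction, the non-distal theory is well developed; see \cite{SY,CS,Qiu,AD,Alv}. There, proximal pairs are regionally proximal of all orders. This fails for directional cubes, since a system with $T_d=\mathrm{id}$ has the unique closing parallelepiped property whatever its proximal pairs are.

We say that $X$ has the \emph{generic closing property} if the uniquely closed cubes form a residual subset of $\QQ(X)$. For $x\in X$ put
\[
\NN(x)=\{y\in X\colon (y,x,\ldots,x)\in\QQ(X)\}.
\]
In a minimal distal system this is the $\rr(X)$-class of $x$ \cite[Section 5]{CDM}. Our main result is the following structure theorem.

\begin{theorem}\label{thm:main}
For a minimal $\Z^d$-system $(X,T_1,\ldots,T_d)$ the following are equivalent.
\begin{enumerate}[(1)]
\item $X$ has the generic closing property.
\item $\NN(x)=\{x\}$ for some $x\in X$.
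\item $X$ is a factor of an almost one-to-one extension $\widetilde Y$ of a minimal split system $Y$.
\item Statement (3) holds with $Y$ relatively independent over its canonical factors at every point of a residual set.
\end{enumerate}
If $X$ is distal, these statements are equivalent to the unique closing parallelepiped property and to $\rr(X)=\Delta_X$, and one can take $\widetilde Y=Y$ distal and relatively independent at every point.
\end{theorem}

The last sentence is the theorem of \cite{CDM}, which we obtain as a special case. The maximal factor also has a counterpart in every minimal system.

\begin{theorem}\label{thm:factor}
Every minimal $\Z^d$-system $X$ contains an invariant dense $G_\delta$ set $X_0$ with the following properties.
\begin{enumerate}[(1)]
\item The relation $y\in\NN(x)$ is an equivalence relation on $X_0$.
\item If $\pi\colon Y\to X$ is a minimal extension and $\pi(y)\in X_0$, then $\pi(\NN(y))=\NN(\pi(y))$.
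\item The closure $Z$ of $\{\NN(x)\colon x\in X_0\}$ in $2^X$ has the generic closing property and is a factor of an almost one-to-one extension of $X$. Any other system with these two properties is a factor of an almost one-to-one extension of $Z$.
\end{enumerate}
\end{theorem}

The third theorem determines which of the exact implications survive. It answers the questions above and shows why Theorems \ref{thm:main} and \ref{thm:factor} are stated generically.

\begin{theorem}\label{thm:exact}
Consider the following properties of a minimal $\Z^d$-system $X$.
\begin{enumerate}[\rm(P1)]
\item $X$ has the unique closing parallelepiped property.
\item $\rr(X)=\Delta_X$.
\item $X$ is a factor of a minimal split system.
\item $X$ has the generic closing property.
\end{enumerate}
Each of them implies the next, and the split system in {\rm(P3)} can be chosen as in Theorem \ref{thm:main}(4). Moreover:
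\begin{enumerate}[(i)]
\item For every $d\geq3$, none of the three implications can be reversed, and {\rm(P1)} is not preserved by factor maps between minimal systems.
\item For every $d\geq2$ there is a minimal system for which $\rr(X)$ is not transitive.
\item For $d=3$ there is a minimal system satisfying {\rm(P1)} that has no minimal split extension which is relatively independent over its canonical factors at every point.
\end{enumerate}
\end{theorem}

The proofs in \cite{CDM} glue cubes along faces, which is where distality enters. We use cubes with many vertices on each side, called grids. For generic $x$, every pattern with values in $\NN(x)$ is a grid. On the other hand, unique closing allows one to predict a positive proportion of a grid from $d$ of its hyperplanes, and a count of patterns makes the two facts collide.

Several ideas are borrowed. The link between cubes and independence goes back to \cite{DDMSY,Qiu}, and continuity points are used as in \cite{Gla}. The count is modelled on lower bounds for cylinder intersections in communication complexity \cite{BNS}; see \cite{CT} for a related result on hypergraphs. Our split extension is an enlargement of the face orbit closure used in \cite{DS,CDM}, and its relative independence has a measurable precursor in \cite{Aus}.

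We do not obtain an exact structural description of (P1) for non-distal systems when $d\geq 3$, and we leave the following open.

\begin{problem}
If a minimal $\Z^d$-system has the generic closing property, does it have an almost one-to-one extension in common with a system satisfying {\rm(P1)}?
\end{problem}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects background. Section \ref{sec:grids} introduces grids, and Section \ref{sec:lifting} uses them to prove Theorem \ref{thm:factor}. Split extensions are constructed in Section \ref{sec:structure}. Section \ref{sec:proof} proves Theorem \ref{thm:main} and the implications in Theorem \ref{thm:exact}. Section \ref{sec:return} characterizes generic closing by return times, and Section \ref{sec:examples} contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions from topological dynamics}
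Systems are compact and metric. We write $T^{\bn}=T_1^{n_1}\cdots T_d^{n_d}$, we let $\Delta_X$ be the diagonal of $X\times X$, and we let $2^X$ be the space of nonempty closed subsets of $X$. A statement holds for \emph{generic} $x$ if it holds on a residual set. An extension of minimal systems is \emph{almost one-to-one} if its generic fiber is a singleton. By Fort's theorem \cite{Fort}, a semicontinuous map from a compact metric space to $2^X$ is continuous at the points of a dense $G_\delta$ set. Distal systems are stable under products, subsystems and factors, factor maps between minimal distal systems are open, and such a map is injective if it is almost one-to-one \cite{Auslander}.

The next lemma is standard, part (1) being due to Veech \cite{Veech}. It holds for any acting group.

\begin{lemma}\label{lem:basic}
Let $Y$ be a minimal system and $X$ a system.
\begin{enumerate}[(1)]
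\item Let $\pi\colon Y\to X$ be a factor map. A residual subset of $Y$ is dense in the fiber $\pi^{-1}(x)$ for generic $x$. Images and preimages of residual sets under $\pi$ are residual.
\item If $F\colon Y\to2^X$ is equivariant and upper semicontinuous and $\inf_y\diam F(y)=0$, then $F(y)$ is a singleton for generic $y$.
\item If $Y'\subseteq Y$ is invariant and residual and $\kappa\colon Y'\to X$ is continuous and equivariant, then the closure of the graph of $\kappa$ is minimal and has exactly one point above each point of $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By minimality, images of nonempty open sets have nonempty interior. This gives the claim on preimages. It also shows that $\pi(\overline U)\setminus\operatorname{int}\pi(U\cap O)$ is nowhere dense when $U$ is open and $O$ is open and dense. Let $U$ run through a countable base and $O$ through a sequence of dense open sets, and apply Baire's theorem in each fiber.

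(2) The set $\{y\colon\diam F(y)<\delta\}$ is open. It meets every nonempty open $U$, because finitely many translates of $U$ cover $Y$ and the corresponding maps of $X$ are uniformly continuous.

(3) Continuity gives the uniqueness. A minimal subset of the closure projects onto $Y$, so it contains the graph.
\end{proof}

Write $[d]=\{1,\ldots,d\}$ and $\hat\jmath=[d]\setminus\{j\}$. For $\e\subseteq[d]$, let $r_\e\colon\Z^d\to\Z^d$ replace the coordinates outside $\e$ by $0$. We use the following facts about the space of ultrafilters $\beta\Z^d$ \cite{HS}. It is a semigroup which acts on every $\Z^d$-system by $px=\lim_{\bn\to p}T^{\bn}x$, and $p\mapsto px$ is continuous. Each $r_\e$ extends to a continuous semigroup endomorphism, with $r_\e r_\eta=r_{\e\cap\eta}$. We fix a minimal left ideal $M$ and an idempotent $u\in M$. Then $\Z^d$ acts minimally on $M$, and $pu=p$ for all $p\in M$.

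\subsection{Cubes and faces}
We index cubes by the subsets $\e\subseteq[d]$ and write $\bx=(x_\emptyset,\bx_*)$. The constant cube with value $x$ is $x^{[d]}$. The set $\QQ(X)$ is invariant under the reflections $\e\mapsto\e\triangle\{j\}$ and under the group $\G$ of all maps
\begin{equation}\label{eq:G}
(x_\e)_\e\mapsto\big(T^{r_\e(\mathbf m)+r_{[d]\setminus\e}(\bn)}x_\e\big)_\e,\qquad \mathbf m,\bn\in\Z^d.
\end{equation}
Those with $\bn=0$ form the \emph{face group} $\F$. If $X$ is minimal then $(\QQ(X),\G)$ is minimal, and it is distal when $X$ is \cite[Section 3]{CDM}.

The relation $\rr_{T_j}(X)$ consists of the pairs $(x_\emptyset,x_{\{j\}})$, where $\bx\in\QQ(X)$ satisfies $x_\e=x_{\e\cup\{j\}}$ for all nonempty $\e\subseteq\hat\jmath$. The \emph{directional regionally proximal relation} is $\rr(X)=\bigcap_j\rr_{T_j}(X)$. These relations are symmetric and invariant, and factor maps send related pairs to related pairs. They are all trivial under (P1) \cite[Section 4]{CDM}. Clearly $(y,x)\in\rr(X)$ whenever $y\in\NN(x)$.

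The set of \emph{closings} of a cube $\bx$ is
\[
\CC(\bx)=\{y\in X\colon(y,\bx_*)\in\QQ(X)\},
\]
so that $\NN(x)=\CC(x^{[d]})$. The map $\CC$ is upper semicontinuous, $\G$-equivariant and constant on $\F$-orbits. The map $\NN$ is upper semicontinuous and $\Z^d$-equivariant. Thanks to the reflections, (P1) holds if and only if $\CC(\bx)$ is always a singleton, and (P4) holds if and only if it is generically a singleton.

\subsection{Split systems}
A split system satisfies (P1): in a cube $\by$, the points $y_\emptyset$ and $y_{\{j\}}$ have the same $Y_j$-component.

Let $Y\subseteq Y_1\times\cdots\times Y_d$ be split. Suppose that for $i\neq j$ we are given a factor $Y_{i,j}=Y_{j,i}$ of $Y$ which factors through both $Y_i$ and $Y_j$. We say that $Y$ is \emph{relatively independent at} $y=(y_1,\ldots,y_d)\in Y$ if it contains every $(y_1',\ldots,y_d')\in\prod_jY_j$ such that $y_j'$ and $y_j$ have the same image in $Y_{i,j}$ for all $i\neq j$. In \cite{CDM} this is required at every point. The factors are \emph{canonical} if $Y_j$ is the maximal factor of $Y$ on which $T_j$ is trivial, and $Y_{i,j}$ is the maximal one on which $T_i$ and $T_j$ are trivial. The factors constructed in \cite{CDM} are of this kind.

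\section{Directional grids}\label{sec:grids}

For $k\geq2$ let $\Lambda_k=\{0,\ldots,k-1\}^d$. Given maps $n_j\colon\{0,\ldots,k-1\}\to\Z$, put $\bn(v)=(n_1(v_1),\ldots,n_d(v_d))$ for $v\in\Lambda_k$. A point $(T^{\bn(v)}x)_{v\in\Lambda_k}$ is an \emph{elementary grid}, and the space of \emph{grids} $\QQ_k(X)$ is the closure of the set of such points. Thus $\QQ_2(X)=\QQ(X)$. The following properties follow from the definition and compactness.
\begin{enumerate}[(G1)]
\item If $\bx\in\QQ_l(X)$ and $\sigma_j\colon\{0,\ldots,k-1\}\to\{0,\ldots,l-1\}$ are any maps, then $(x_{\sigma_1(v_1),\ldots,\sigma_d(v_d)})_v\in\QQ_k(X)$.
\item If $\bx\in\QQ_k(X)$ then $(T^{\bn(v)}x_v)_v\in\QQ_k(X)$.
\item A factor map $Y\to X$ sends $\QQ_k(Y)$ onto $\QQ_k(X)$.
\end{enumerate}

From now on $X$ is minimal. Let $\KK_k^x$ be the closure of the set of elementary grids $(T^{\bn(v)}x)_v$ with $\bn(0)=0$. The map $x\mapsto\KK_k^x$ is lower semicontinuous. Define $X_0$ as the set of points at which $\NN$ and all these maps are continuous. It is an invariant dense $G_\delta$ set. If $x\in X_0$, every grid whose vertex $0$ equals $x$ belongs to $\KK^x_k$, since it is a limit of elements of $\KK_k^{x_i}$ with $x_i\to x$.

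\begin{lemma}[Replacement Lemma]\label{lem:replace}
Let $x\in X_0$.
\begin{enumerate}[(1)]
\item If a vertex of a grid equals $x$, replacing it by a point of $\NN(x)$ produces a grid.
\item Every map $\Lambda_k\to\NN(x)$ is a grid.
\item If $y\in\NN(x)\cap X_0$, then $\NN(y)=\NN(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (G1) we may assume that the vertex is $0$. Let $y\in\NN(x)$. Apply (G1) to the cube $(y,x,\ldots,x)$ with $\sigma_j(i)=\min(i,1)$. We get the grid with $y$ at $0$ and $x$ elsewhere. Now apply (G2) with $\bn(0)=0$ and take the closure. This proves the assertion for every element of $\KK_k^x$, which suffices.

(2) Start from the constant grid and use (1) at each vertex in turn.

(3) By (2), $(z,y,\ldots,y)$ is a cube for every $z\in\NN(x)$. So $\NN(x)\subseteq\NN(y)$. In particular $x\in\NN(y)$, and we may exchange $x$ and $y$.
\end{proof}

\begin{lemma}\label{lem:generic}
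\begin{enumerate}[(1)]
\item For a generic cube $\bx$ we have $\CC(\bx)=\NN(x_\emptyset)$.
\item If $X_1\subseteq X$ is residual, then $X_1\cap\NN(x)$ is dense in $\NN(x)$ for generic $x$.
\item $X$ has the generic closing property if and only if $\NN(x)=\{x\}$ for some $x$, and then this holds for generic $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:basic}(1) to the factor maps $\bx\mapsto x_\emptyset$ and $\bx\mapsto\bx_*$ of the minimal system $(\QQ(X),\G)$.

(1) The cubes $\bx$ whose $\F$-orbit comes closer than $\delta$ to $x_\emptyset^{[d]}$ form an open set containing all elementary cubes. Hence for generic $\bx$ we have $x_\emptyset^{[d]}\in\overline{\F\bx}$ and $x_\emptyset\in X_0$. The first condition gives $\CC(\bx)\subseteq\NN(x_\emptyset)$. The second gives the reverse inclusion, by Lemma \ref{lem:replace}(1).

(2) The fiber of $\bx\mapsto\bx_*$ through $\bx$ is $\CC(\bx)\times\{\bx_*\}$, and the cubes with $x_\emptyset\in X_1$ form a residual set. So for generic $\bx$ the set $X_1$ is dense in $\CC(\bx)=\NN(x_\emptyset)$. Project to $x_\emptyset$.

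(3) Combine (1) with Lemma \ref{lem:basic}(2) for the map $\NN$.
\end{proof}

\section{Lifting the relation and the maximal factor}\label{sec:lifting}

For $v,w\in\Lambda_k$ and $\e\subseteq[d]$, let $[v,w]_\e$ be the vertex whose $j$-th coordinate is $w_j$ if $j\in\e$ and $v_j$ otherwise. Using the Cauchy--Schwarz inequality once in each coordinate, every $E\subseteq\Lambda_k$ satisfies
\begin{equation}\label{eq:box}
\#\{(v,w)\colon [v,w]_\e\in E\text{ for all }\e\}\geq \big(|E|/k^d\big)^{2^d}k^{2d}.
\end{equation}

\begin{proposition}\label{prop:lift}
Let $\pi\colon Y\to X$ be a factor map between minimal systems. If $y_0\in Y$ and $\pi(y_0)\in X_0$, then $\pi(\NN(y_0))=\NN(\pi(y_0))$.
\end{proposition}

\begin{proof}
The inclusion $\subseteq$ is clear. Suppose that some $x_1\in\NN(\pi(y_0))$ is not in $\pi(\NN(y_0))$. By compactness there are open sets $U\ni y_0$ and $V\ni x_1$ such that
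\begin{equation}\label{eq:forbid}
\by\in\QQ(Y)\text{ and } y_\e\in U\text{ for all }\e\neq\emptyset\quad\Longrightarrow\quad\pi(y_\emptyset)\notin V.
\end{equation}
Since $\NN$ is continuous at $\pi(y_0)$, after shrinking $U$ we also have
\begin{equation}\label{eq:meet}
\NN(\pi(y))\cap V\neq\emptyset\quad\text{for all }y\in U.
\end{equation}
Take a finite $H\subseteq\Z^d$ with $Y=\bigcup_{\bh\in H}T^{-\bh}U$. By Lemma \ref{lem:generic}(2), fix $x\in X_0$ such that $X_0\cap\NN(x)$ is dense in $\NN(x)$. Choose a finite nonempty set $A\subseteq X_0\cap\NN(x)$ which meets $T^{-\bh}V$ whenever $\bh\in H$ and $\NN(x)$ meets $T^{-\bh}V$. Put $m=|A|$ and $c=|H|^{-2^d}$.

Let $k\geq2$. To each of the $m^{k^d}$ patterns $\mathbf a\in A^{\Lambda_k}$ we attach a pair $(\bh,P)$, as follows. By Lemma \ref{lem:replace}(2) and (G3), $\mathbf a$ is the image of some $\by\in\QQ_k(Y)$. Choose $\bh\in H$ such that
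\[
E=\{v\in\Lambda_k\colon T^{\bh}y_v\in U\}
\]
has at least $k^d/|H|$ elements. By \eqref{eq:box}, there is $w\in\Lambda_k$ such that
\[
P=\{v\in\Lambda_k\colon[v,w]_\e\in E\text{ for all }\e\neq\emptyset\}
\]
has at least $ck^d$ elements. We make three observations.

First, $P$ is determined by $w$ and by the trace of $E$ on the $d$ hyperplanes $\{v\colon v_j=w_j\}$. So at most $|H|k^d2^{dk^{d-1}}$ pairs $(\bh,P)$ occur.

Second, $a_v\notin T^{-\bh}V$ for every $v\in P$. Indeed, $(T^{\bh}y_{[v,w]_\e})_\e$ is a cube by (G1) and (G2), and \eqref{eq:forbid} applies to it.

Third, $A$ meets $T^{-\bh}V$. To see this, take $v\in E$. By \eqref{eq:meet}, $V$ meets $\NN(T^{\bh}a_v)$, and this set equals $T^{\bh}\NN(x)$ by Lemma \ref{lem:replace}(3).

By the last two observations, a given pair is attached to at most $m^{k^d}(1-1/m)^{ck^d}$ patterns. Therefore
\[
1\leq|H|\,k^d\,2^{dk^{d-1}}(1-1/m)^{ck^d},
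\]
which is false for large $k$.
\end{proof}

\begin{corollary}\label{cor:stable}
Among minimal systems, the generic closing property passes to factors and to almost one-to-one extensions.
\end{corollary}

\begin{proof}
Let $\pi\colon Y\to X$ be a factor map. We use Lemma \ref{lem:generic}(3). If $Y$ has the property, choose $y\in\pi^{-1}(X_0)$ with $\NN(y)=\{y\}$ and apply Proposition \ref{prop:lift}. If $X$ has the property and $\pi$ is almost one-to-one, choose $x$ with $\NN(x)=\{x\}$ and $\pi^{-1}(x)=\{y\}$. Then $\NN(y)=\{y\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Parts (1) and (2) are Lemma \ref{lem:replace}(3) and Proposition \ref{prop:lift}. For (3), let $X'\subseteq X\times2^X$ be the closure of the graph of $\NN|_{X_0}$, with projections $\theta\colon X'\to X$ and $\zeta\colon X'\to Z$. By Lemma \ref{lem:basic}(3), $\theta$ is an almost one-to-one extension, and $\zeta=\NN\circ\theta$ on $\theta^{-1}(X_0)$.

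Let $x'\in X'$ be generic. Then $\theta(x')\in X_0$, and $\theta^{-1}(X_0)$ is dense in $\NN(x')$ by Lemma \ref{lem:generic}(2). If $y'\in\NN(x')\cap\theta^{-1}(X_0)$, then $\theta(y')\in\NN(\theta(x'))\cap X_0$, so $\zeta(y')=\zeta(x')$ by Lemma \ref{lem:replace}(3). Hence $\zeta$ is constant on $\NN(x')$. As $\zeta(x')$ is generic in $Z$, Proposition \ref{prop:lift} gives $\NN(\zeta(x'))=\{\zeta(x')\}$. So $Z$ has the generic closing property.

Now let $\tau\colon X''\to X$ be almost one-to-one, and let $\varphi\colon X''\to W$ be a factor map onto a system with the generic closing property. Let $X_1$ be the set of $x\in X_0$ which have a single preimage $x''$ and satisfy $\NN(\varphi(x''))=\{\varphi(x'')\}$. It is invariant and residual, and $x\mapsto x''$ is continuous on it. If $x,y\in X_1$ and $\NN(x)=\NN(y)$, then $y''\in\NN(x'')$ by Proposition \ref{prop:lift}, and so $\varphi(y'')=\varphi(x'')$.

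Let $\widehat X$ be the closure of $\{(x,\NN(x),\varphi(x''))\colon x\in X_1\}$, which is minimal. By Lemma \ref{lem:basic}(1), the points above $X_1$ are dense in a generic fiber of $\widehat X\to Z$. We have just seen that they all have the same $W$-coordinate. So the projection of $\widehat X$ to $Z\times W$ is an almost one-to-one extension of $Z$, and $W$ is a factor of it.
\end{proof}

\section{Structure of systems with the generic closing property}\label{sec:structure}

\begin{proposition}\label{prop:split}
Let $X$ be minimal. There are a minimal split system $Y$ and a minimal joining $\widetilde Y\subseteq Y\times X$ such that:
\begin{enumerate}[(1)]
\item $Y$ is relatively independent over its canonical factors at every point of a residual set;
\item the projection $\widetilde Y\to Y$ is injective if $X$ satisfies {\rm(P1)}, and almost one-to-one if $X$ satisfies {\rm(P4)};
\item if $X$ is distal, then $Y$ is distal and relatively independent at every point.
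\end{enumerate}
\end{proposition}

\begin{proof}
Fix $x_0\in X$ and a countable set $\Omega\subseteq X$ which contains $x_0$ and is stable under the $2^d$ maps $x\mapsto r_\e(u)x$. Let $I=\{\e\colon\e\subsetneq[d]\}\times\Omega$. Make $\bn\in\Z^d$ act on $X^I$ by applying $T^{r_\e(\bn)}$ to the coordinate $(\e,x)$. The map
\[
\Phi\colon M\to X^I,\qquad\Phi(p)=(r_\e(p)x)_{(\e,x)\in I},
\]
is continuous and equivariant. Hence
\[
Y=\Phi(M)\qquad\text{and}\qquad\widetilde Y=\{(\Phi(p),px_0)\colon p\in M\}
\]
are minimal metric systems. Let $Y_j$ be the projection of $Y$ to the coordinates with $j\notin\e$, and $Y_{i,j}$ its projection to those with $i,j\notin\e$. Since $\e=[d]$ is excluded, $Y$ is a joining of the $Y_j$, so it is split.

\emph{Sections.} Define a continuous map $s_j\colon Y_j\to X^I$ by
\[
s_j(z)_{\e,x}=z_{\e\setminus\{j\},\,r_\e(u)x}.
\]
It commutes with $T_i$ for $i\neq j$. If $z$ is the $Y_j$-component of $\Phi(p)$, then
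\[
s_j(z)_{\e,x}=r_{\e\setminus\{j\}}(p)\,r_\e(u)\,x=r_\e\big(r_{\hat\jmath}(p)u\big)x .
\]
Thus $s_j(z)=\Phi(r_{\hat\jmath}(p)u)\in Y$. For $j\notin\e$ the right side is $r_\e(pu)x=r_\e(p)x$. Together with the definition of $s_j$, this shows:
\begin{enumerate}[(a)]
\item the $Y_j$-component of $s_j(z)$ is $z$;
\item for $i\neq j$, the $Y_i$-component of $s_j(z)$ depends only on the image of $z$ in $Y_{i,j}$.
\end{enumerate}
The set $D_j=\bigcup_{n\in\Z}T_j^ns_j(Y_j)$ is invariant, hence dense in $Y$.

\emph{The factors are canonical.} By (a), a continuous $T_j$-invariant function $f$ on $Y$ satisfies $f(y)=f(s_j(y_j))$ on $D_j$, hence everywhere. So $f$ factors through $Y_j$. If $f$ is also $T_i$-invariant, then it factors through $Y_i$ as well, and by (b) through $Y_{i,j}$.

\emph{Relative independence.} Let $\partial_j\colon Y_j\to B_j$ be the natural map onto the image $B_j$ of $Y_j$ in $\prod_{i\neq j}Y_{i,j}$. Let $B_j^0$ be the residual set of continuity points of $b\mapsto\partial_j^{-1}(b)$. Suppose that $y\in Y$ and $z\in Y_j$ satisfy $\partial_j(z)=\partial_j(y_j)\in B_j^0$. We claim that replacing $y_j$ by $z$ gives a point of $Y$.

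Take points $y^k=T_j^{n_k}s_j(y^k_j)\in D_j$ converging to $y$. By continuity of the fibers there are $z^k\to z$ with $\partial_j(z^k)=\partial_j(y_j^k)$. By (a) and (b), the point $T_j^{n_k}s_j(z^k)\in Y$ is obtained from $y^k$ by replacing $y_j^k$ by $z^k$. The claim follows in the limit.

A replacement of this kind does not change any image in any $Y_{i,j}$, so we can perform one for each $j$ in turn. Hence $Y$ is relatively independent at every $y$ such that $\partial_j(y_j)\in B_j^0$ for all $j$. These points form a residual set, which proves (1). If $X$ is distal, so is $Y$. Then $\partial_j$ is open and $B_j^0=B_j$, which proves (3).

\emph{The fibers of $\widetilde Y$.} Let $F(y)=\{x\colon(y,x)\in\widetilde Y\}$. For $p\in M$ consider the cube
\[
\mathbf c(p)=(r_{[d]\setminus\e}(p)x_0)_{\e\subseteq[d]}\in\QQ(X).
\]
Its vertex $\emptyset$ is $px_0$, and its other vertices are coordinates of $\Phi(p)$. Therefore $F(\Phi(p))\subseteq\CC(\mathbf c(p))$. Under (P1) this is a singleton.

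Under (P4), for each $\delta>0$ the set $O=\{\bx\colon\diam\CC(\bx)<\delta\}$ is nonempty, open and $\F$-invariant. By minimality, some map \eqref{eq:G} sends $\mathbf c(u)$ into $O$. By $\F$-invariance we may take $\mathbf m=0$, and this says that $\mathbf c(\bn u)\in O$. So $\inf_y\diam F(y)=0$, and Lemma \ref{lem:basic}(2) completes the proof of (2).
\end{proof}

\begin{proposition}\label{prop:R}
A minimal system with $\rr(X)=\Delta_X$ is a factor of a minimal split system.
\end{proposition}

\begin{proof}
Fix $x_0\in X$, and let $p,q\in M$ satisfy $r_{\hat\imath}(p)=r_{\hat\imath}(q)$ for all $i\in[d]$. We show that $(px_0,qx_0)\in\rr_{T_j}(X)$ for each $j$.

If $A\in p$ and $B\in q$, then $r_{\hat\jmath}(A)$ and $r_{\hat\jmath}(B)$ belong to the same ultrafilter, so they intersect. Hence there is a net $(\bn,\bn')\to(p,q)$ in which $\bn$ and $\bn'$ differ only in the $j$-th coordinate. For $\e\subseteq\hat\jmath$, place $T^{r_{[d]\setminus\e}(\bn)}x_0$ at the vertex $\e$ and $T^{r_{[d]\setminus\e}(\bn')}x_0$ at the vertex $\e\cup\{j\}$. This is an elementary cube. In the limit we obtain a cube with
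\[
x_\e=r_{[d]\setminus\e}(p)x_0,\qquad x_{\e\cup\{j\}}=r_{[d]\setminus\e}(q)x_0\qquad(\e\subseteq\hat\jmath).
\]
If $\e$ contains some $i$, these two points are equal, because $r_{[d]\setminus\e}=r_{[d]\setminus\e}r_{\hat\imath}$. So $(px_0,qx_0)\in\rr_{T_j}(X)$.

By hypothesis, $px_0$ therefore depends only on $(r_{\hat\jmath}(p))_j$. By the Stone--Weierstrass theorem, for every continuous real $f$ on $X$ the function $p\mapsto f(px_0)$ on $M$ is a uniform limit of polynomials in functions $\varphi\circ r_{\hat\jmath}$, with $\varphi\colon\beta\Z^d\to[0,1]$ continuous. Since $X$ is metric, a countable family $\mathcal A$ of functions $\varphi$ serves for all $f$. Let $Y_j$ be the image of $M$ under
\[
p\mapsto\big(\varphi(r_{\hat\jmath}(\bn p))\big)_{\varphi\in\mathcal A,\ \bn\in\Z^d},
\]
with the shift action. Then $T_j$ is trivial on $Y_j$. The image of $M$ in $\prod_jY_j$ is a minimal split system through which $p\mapsto px_0$ factors.
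\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1)$\iff$(2) is Lemma \ref{lem:generic}(3), (1)$\implies$(4) is Proposition \ref{prop:split}, and (4)$\implies$(3) is trivial. Split systems satisfy (P1), so (3)$\implies$(1) follows from Corollary \ref{cor:stable}.

Let $X$ be distal. We know that (P1) implies $\rr(X)=\Delta_X$, which implies (2). If (1) holds, then $\bx\mapsto\bx_*$ is an almost one-to-one factor map between minimal distal $\G$-systems. It is therefore injective, which is (P1). The remaining assertion is Proposition \ref{prop:split}(2) and (3).
\end{proof}

\begin{proof}[Proof of the implications in Theorem \ref{thm:exact}]
(P1)$\implies$(P2) was recalled in Section \ref{sec:prelim}, (P2)$\implies$(P3) is Proposition \ref{prop:R}, and (P3)$\implies$(P4) is Corollary \ref{cor:stable}. Finally, a minimal split extension of $X$ satisfies (P1). Applying Proposition \ref{prop:split} to it gives a further extension as in Theorem \ref{thm:main}(4).
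\end{proof}

\section{Recurrence in systems with the generic closing property}\label{sec:return}

Let $N(x,U)=\{\bn\in\Z^d\colon T^{\bn}x\in U\}$. Following \cite[Section 8]{CDM}, a \emph{$d$-joining} is a set $B_1\cap\cdots\cap B_d\subseteq\Z^d$, where membership in $B_j$ does not depend on the $j$-th coordinate. The next result is the non-distal counterpart of the criterion given there.

\begin{theorem}
Let $X$ be minimal and $x\in X$. Then $X$ has the generic closing property if and only if $N(x,U)$ contains a syndetic $d$-joining for every nonempty open $U\subseteq X$.
\end{theorem}

\begin{proof}
Let $\pi\colon\widetilde Y\to X$ and $\theta\colon\widetilde Y\to Y$ be as in Theorem \ref{thm:main}(3). As $\theta$ is almost one-to-one, $\pi^{-1}(U)$ contains a nonempty set $\theta^{-1}(Y\cap\prod_jU_j)$ with each $U_j$ open. Take $y\in\theta(\pi^{-1}(x))$. Then $\bigcap_jN(y_j,U_j)$ is a $d$-joining contained in $N(x,U)$, and it is syndetic because $Y$ is minimal.

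Conversely, take nonempty open sets $U_k$ with $\diam U_k\to0$ and syndetic $d$-joinings $\bigcap_jB_j^k\subseteq N(x,U_k)$. Let $\omega_j=(1_{B_j^k})_{k\in\N}$, a point of a countable product of full $\Z^d$-shifts. It is fixed by $T_j$. Let $\widetilde Y$ be a minimal subset of the orbit closure of $(\omega_1,\ldots,\omega_d,x)$, and let $Y$ be its projection to the first $d$ coordinates, which is split. For each $k$, syndeticity provides a point of $Y$ whose $d$ arrays of index $k$ all have a $1$ at the origin. The fiber of $\widetilde Y$ above this point lies in $\overline{U_k}$. By Lemma \ref{lem:basic}(2), $\widetilde Y\to Y$ is almost one-to-one, so Theorem \ref{thm:main}(3) holds.
\end{proof}

\section{Examples}\label{sec:examples}

We now prove parts (i)--(iii) of Theorem \ref{thm:exact}. All examples are almost one-to-one extensions of a product of odometers.

Let $\Z_2$ be the ring of $2$-adic integers, with valuation $\nu$. Put $\Sigma=\Z_2\setminus\Z$ and fix an irrational unit $\xi\in\Z_2$. Let $\Z^d$ act on $\Z_2^d$ by translation. Given a continuous map $\mathbf f$ from $\Sigma^d$ to a finite set, let $X_{\mathbf f}$ be the closure of the set of points
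\[
\iota(t)=\big(t,(\mathbf f(t+\bn))_{\bn\in\Z^d}\big),\qquad t\in\Sigma^d,
\]
with the shift acting on the array. By Lemma \ref{lem:basic}(3), it is a minimal almost one-to-one extension of $\Z_2^d$. Since $\iota$ is continuous and $\Z$ is dense in $\Z_2$, for any maps $t_j\colon\{0,\ldots,k-1\}\to\Sigma$ we have
\begin{equation}\label{eq:exgrid}
\big(\iota(t_1(v_1),\ldots,t_d(v_d))\big)_{v\in\Lambda_k}\in\QQ_k(X_{\mathbf f}).
\end{equation}

For $J\subseteq[d]$ with $|J|\geq2$, let $f_J(t)=1$ if the valuations $\nu(t_i)$, $i\in J$, are finite and all equal, and $f_J(t)=0$ otherwise. This function is locally constant except where $t_i=0$ for all $i\in J$. Put $f=f_{[d]}$. Let $g(t)=(-1)^{\nu(t_1)}$ if $f(t)=1$, and $g(t)=0$ otherwise. Both $f$ and $g$ are locally constant on $\Z_2^d\setminus\{0\}$.

If $t$ and $t'$ share a coordinate, then $g(t)g(t')\neq-1$. Also, $\rr_{T_j}$ is contained in the closure of the set of pairs $(\iota(t),T_j^n\iota(t))$. So whenever $g$ is a component of $\mathbf f$:
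\begin{itemize}
\item[$(\ast)$] two points of $X_{\mathbf f}$ whose $g$-arrays take the values $1$ and $-1$ at the same position are not related by any $\rr_{T_j}(X_{\mathbf f})$.
\end{itemize}

\subsection{A non-transitive relation}\label{ex:A}
Let $d\geq2$. A point of $X_g$ above $0$ is determined by the entry of its array at the origin. Call these points $x^0$, $x^+$ and $x^-$ according to that entry. Use \eqref{eq:exgrid} with $t_j(0)=2^l\xi$ and $t_j(1)=2^{l+j}\xi$. The function $g$ equals $(-1)^l$ at the vertex $\emptyset$ and vanishes at the other vertices. Letting $l\to\infty$ through even and through odd values gives
\[
(x^+,x^0,\ldots,x^0),\ (x^-,x^0,\ldots,x^0)\in\QQ(X_g).
\]
Thus $(x^+,x^0)$ and $(x^0,x^-)$ belong to $\rr(X_g)$, while by $(\ast)$ the pair $(x^+,x^-)$ belongs to no $\rr_{T_j}(X_g)$. So neither $\rr(X_g)$ nor any $\rr_{T_j}(X_g)$ is transitive. This proves (ii).

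\subsection{Unique closing does not pass to factors}\label{ex:B}
Let $d\geq3$, $\phi=f_{\{1,2\}}$, $\psi=f_{\{2,\ldots,d\}}$ and $Y=X_{(\phi,\psi)}$. Let $Y_j$ record the coordinates $t_i$ with $i\neq j$, together with the $\psi$-array if $j=1$ and the $\phi$-array if $j=3$. This exhibits $Y$ as a split system, so $Y$ satisfies (P1).

Since $f=\phi\psi$, the system $X_f$ is a factor of $Y$. Since $f=|g|$, it is also a factor of $X_g$, in which $x^+$ and $x^0$ have distinct images. Hence $\rr(X_f)$ is not trivial. So (P3) does not imply (P2), and (P1) does not pass to factors.

Relative independence does not repair this. Indeed, $Y$ is relatively independent at every point over the factors $Y_{i,j}=\Z_2^{d-2}$. To check this, we must see that any $\phi$-array and any $\psi$-array occurring above the same $t$ occur together. The first is determined by $t$ unless $t_1,t_2\in\Z$, and the second unless $t_2,\ldots,t_d\in\Z$. So only $t\in\Z^d$ matters, and we may translate to $t=0$. There each array is determined by its entry at the origin. The four combinations are obtained as $l\to\infty$ from points with valuations $(l+a,l,l+b,\ldots,l+b)$, where $a,b\in\{0,1\}$.

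\subsection{A trivial relation without unique closing}
Keep the notation of Section \ref{ex:B}, and let $X=X_{(\phi,\psi,g)}$, an extension of $Y$. Two points related by $\rr_{T_j}(X)$ have the same image in $Y$, because $\rr_{T_j}(Y)$ is trivial. As $|g|=\phi\psi$, their $g$-arrays agree up to signs, and by $(\ast)$ they agree. So every $\rr_{T_j}(X)$ is trivial.

Now use \eqref{eq:exgrid} with $t_j(0)=2^l\xi$ and $t_j(1)=\xi$, and let $l\to\infty$. At a vertex $\e\neq\emptyset$, the base point tends to a point outside $\Z^d$, so each entry of the $g$-array is eventually constant. The entry $\bn$ of an $f_J$-array is eventually constant too: by local constancy, unless $J\cap\e=\emptyset$ and $n_i=0$ for all $i\in J$, in which case it is always $1$. So these vertices converge. At the vertex $\emptyset$, the $g$-array has $(-1)^l$ at the origin. Even and odd $l$ thus yield two cubes that differ only at $\emptyset$. So (P2) does not imply (P1).

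\subsection{Generic closing without a split extension}
Choose $\omega\colon\{0,1,2,\ldots\}^d\to\{0,1\}$ in which every finite pattern occurs, and let $\chi(t)=\omega(\nu(t_1),\ldots,\nu(t_d))$. The system $X_\chi$ satisfies (P4), being an almost one-to-one extension of the split system $\Z_2^d$. By \eqref{eq:exgrid}, reading the entry at the origin at each vertex of a grid in $\QQ_k(X_\chi)$ produces all $2^{k^d}$ binary patterns.

Suppose that $X_\chi$ is a factor of a split system $Y\subseteq\prod_jY_j$. By uniform continuity, we can partition each $Y_j$ into at most $L$ sets so that the entry at the origin is determined by the $d$ cells containing the components. In a grid of $Y$, the $Y_j$-component at $v$ does not depend on $v_j$. By (G3) there are then at most $L^{dk^{d-1}}$ patterns, a contradiction for large $k$. So (P4) does not imply (P3), and (i) is proved.

\subsection{Relative independence is only generic}
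Let $d=3$ and $X=X_{(f_{\{1,2\}},f_{\{1,3\}},f_{\{2,3\}})}$. This system is split, so it satisfies (P1). Let $Y$ be a minimal split extension with its canonical factors, and let $\phi_{ij}\colon Y\to\{0,1\}$ read the $f_{\{i,j\}}$-array at the origin. By invariance, $\phi_{23}$, $\phi_{13}$ and $\phi_{12}$ factor through $Y_1$, $Y_2$ and $Y_3$ respectively. By transitivity of equality, $\phi_{12}\geq\phi_{13}\phi_{23}$.

Take $y\in Y$ above $0\in\Z_2^3$ and put $y(k,l)=T_1^{2^k}T_2^{2^l}T_3^{2^k}y$. Choose $k_1<k_2<\cdots$ such that the image of $T_2^{2^{k_s}}y$ in $Y_{1,3}$ converges. Along a subsequence of indices $s$ we have $y(k_s,k_s)\to z$ and $y(k_s,k_{s+1})\to z'$. The points $z$ and $z'$ have the same image in each $Y_{i,j}$, and
\[
\phi_{23}(z)=\phi_{13}(z)=1,\qquad\phi_{12}(z')=0.
\]
Hence $(z_1,z_2,z_3')\notin Y$, and $Y$ is not relatively independent at $z$. This proves (iii) and completes the proof of Theorem \ref{thm:exact}.

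\end{document}
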